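# Convergent expansions for eigenvalues with small Dirichlet windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Riemannian manifold of dimension $n\ge3$, we replace the Neumann condition by the Dirichlet condition on finitely many boundary windows of size $\varepsilon$. The windows may be arbitrary compact sets. We prove that the eigenvalues issuing from an eigenvalue of any multiplicity are exactly those of a matrix depending smoothly on $\varepsilon$ and $\varepsilon^{n-2}\log\varepsilon$. This gives expansions to all orders. If the data are real analytic near the windows, the expansions converge. In dimension three we give a closed formula with error $O(\varepsilon^3)$, uniformly in the shapes. We also show that a branch of a multiple eigenvalue can contain a term $\varepsilon^2/\log\varepsilon$.

## 1. Introduction

### 1.1 Setting

Let $(M,g)$ be a smooth compact connected manifold of dimension $n\ge3$, with boundary $\Sigma$ and outward normal $\nu$. Put
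$$d=n-1,\qquad p=n-2 .$$
For smooth real functions $V$ and $\beta$, let $P$ be the self-adjoint operator of the form
$$\mathfrak a(u,v)=\int_M\big(\langle\nabla u,\nabla v\rangle+Vuv\big)+\int_\Sigma\beta uv,\qquad u,v\in H^1(M).$$
This includes the weighted Neumann Laplacian $-\Delta_g-\langle\nabla\phi,\nabla\,\cdot\,\rangle$. Indeed, the unitary map $u\mapsto e^{\phi/2}u$ turns it into $P$ with
$$V=\tfrac12\Delta_g\phi+\tfrac14|\nabla\phi|^2,\qquad \beta=-\tfrac12\partial_\nu\phi. \tag{1.1}$$

Fix distinct points $x_1,\dots,x_N\in\Sigma$. Let $e_i:\mathbb R^d\to\Sigma$ be the exponential map of $\Sigma$ at $x_i$, in an orthonormal frame. Let $K_1,\dots,K_N$ be compact subsets of $\mathbb B=\{s\in\mathbb R^d:|s|<2\}$, which we call the *shapes*. Put
$$\Gamma_\varepsilon=\bigcup_i e_i(\varepsilon K_i).$$
Let $\mathcal V_\varepsilon$ be the closure in $H^1(M)$ of the smooth functions vanishing near $\Gamma_\varepsilon$, and let $P_\varepsilon$ be the operator of $\mathfrak a$ on $\mathcal V_\varepsilon$.

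Fix an eigenvalue $\lambda_0$ of $P$ of multiplicity $m$, with real orthonormal eigenfunctions $w_1,\dots,w_m$. Let $\lambda_1(\varepsilon)\le\dots\le\lambda_m(\varepsilon)$ be the eigenvalues of $P_\varepsilon$ that tend to $\lambda_0$. We write $\operatorname{eig}_j$ for the $j$-th smallest eigenvalue of a real symmetric matrix.

The boundary Neumann kernel of the half-space is
$$k_0(v)=\frac{2\,|v|^{2-n}}{(n-2)|S^{n-1}|},\qquad v\in\mathbb R^d .$$
Its Fourier transform is $|\xi|^{-1}$. The equilibrium measure $\mu_i$ minimizes $\iint k_0(t-s)\,d\mu(s)\,d\mu(t)$ among probability measures on $K_i$. The minimum is $1/C_i$, where $C_i$ is the capacity of $K_i$. For the unit disc in $\mathbb R^2$ the capacity is $4$. Sets of capacity zero do not affect $\mathcal V_\varepsilon$, so we assume $C_i>0$. Put $\bar C=\sum_iC_i$.

### 1.2 Previous results

The most precise rigorous expansion I know for curved boundaries is due to Nursultanov, Trad, J. Tzou and L. Tzou [NTTT, Theorem 1.3]. For the weighted Laplacian, $n=3$, one geodesic ellipse and a simple eigenvalue, they obtain
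$$\lambda(\varepsilon)=\lambda_0+A\varepsilon+B\varepsilon^2\log\varepsilon+C\varepsilon^2+O(\varepsilon^3\log^2\varepsilon).$$
For the first eigenvalue, the logarithmic term goes back to [SSH]. Related problems with several patches in $\mathbb R^3$ are treated by matched asymptotics in [GW, LBGHW].

In general dimension, the following results give the leading term.

- Felli, Noris and Ognibene [FNO] treat simple eigenvalues.
- Bisterzo, Ognibene, Roychowdhury and Siclari [BORS] give an abstract first-order theory that allows multiplicities.
- Carillo, Lelièvre, Normand, Stoltz and Vaes [CLNSV] treat the first eigenvalue in a variant where small balls centred on the boundary are removed. Their relative error is $O(\varepsilon|\log\varepsilon|)$ for $n=3$ and $O(\varepsilon)$ for $n\ge4$.

In dimension two, which is not treated here, expansions to all orders are known; see [CLNV] and the work of Gadyl'shin cited in [NTTT].

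For a simple eigenvalue and smooth windows, an asymptotic power-logarithmic series is what the method of [MNP] leads one to expect. That method does not give convergence. Convergent expansions are known for other singular perturbations: at interior points [L], at flat boundary points [BDDM], and at vertices of exact cones [CDDM]. In those works the unperturbed geometry is locally invariant under dilations, which a general curved boundary is not.

### 1.3 New results

The *analytic case* means that $(M,g)$, $V$ and $\beta$ are real analytic up to the boundary in a neighbourhood of each $x_i$.

**Theorem 1.** There are $\delta,\varepsilon_0>0$, independent of the shapes, and a $C^\infty$ map $F:[0,\delta]\times[-\delta,\delta]\to\operatorname{Sym}_m(\mathbb R)$ such that
$$\lambda_j(\varepsilon)=\lambda_0+\varepsilon^{p}\operatorname{eig}_jF(\varepsilon,\varepsilon^{p}\log\varepsilon)\qquad(0<\varepsilon<\varepsilon_0,\ 1\le j\le m).$$
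Every derivative of $F$ is $O(\bar C)$, uniformly in the shapes. In the analytic case, $F(\varepsilon,\eta)$ is holomorphic and $O(\bar C)$ on the complex bidisc $|\varepsilon|,|\eta|\le\delta$.

In particular, a simple eigenvalue has a complete expansion
$$\lambda(\varepsilon)\sim\lambda_0+\varepsilon^{n-2}\sum_{k,l\ge0}f_{kl}\,\varepsilon^k(\varepsilon^{n-2}\log\varepsilon)^l . \tag{1.2}$$
In the analytic case this series converges absolutely to $\lambda(\varepsilon)$ for small $\varepsilon$.

Since the bounds are uniform, the shapes may themselves vary with $\varepsilon$. Windows shrinking at different rates are therefore covered.

To state the explicit formula, let $\mathrm{II}$ be the second fundamental form, taken positive for a ball. For $n=3$, put $H=\frac12\operatorname{tr}\mathrm{II}$ and let $\mathrm{II}^\circ$ be the trace-free part of $\mathrm{II}$. For $v\in T_x\Sigma$ define
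$$k_1^x(v)=-h(x)\log|v|+\frac{\mathrm{II}^\circ_x(v,v)}{8\pi|v|^2},\qquad h=\frac{H-2\beta}{4\pi}\qquad(n=3),$$
$$k_1^x(v)=\frac{|v|^{3-n}}{4|S^{n-2}|}\left(\frac{\operatorname{tr}\mathrm{II}_x-4\beta(x)}{n-3}+\frac{\mathrm{II}_x(v,v)}{|v|^2}\right)\qquad(n\ge4).$$

Let $\mathcal N$ be the kernel of the reduced resolvent of $P$ at $\lambda_0$, restricted to $\Sigma\times\Sigma$. For $n=3$ its regular part is
$$\mathcal R(x)=\lim_{v\to0}\big(\mathcal N(x,\exp_xv)-k_0(v)-k_1^x(v)\big);$$
the limit exists by (4.1) below. Let $\mathbf N$ be the $N\times N$ matrix with diagonal entries $\mathcal R(x_i)$ and off-diagonal entries $\mathcal N(x_i,x_k)$. Finally, put
$$b_i=\int s\,d\mu_i,\qquad y_i=e_i(\varepsilon b_i),\qquad Q_i=\iint k_1^{x_i}(t-s)\,d\mu_i(s)\,d\mu_i(t),$$
and let $\mathbf W$ be the $N\times m$ matrix $(w_a(y_i))$.

**Theorem 2.** The following hold uniformly in the shapes and in $|\eta|\le\delta$.

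(a) If $n=3$, then $F(\varepsilon,\eta)=\mathbf W^T\mathbf D^{-1}\mathbf W+O(\bar C\varepsilon^2)$, where
$$\mathbf D=\operatorname{diag}\big(C_i^{-1}-\eta h(y_i)+\varepsilon Q_i\big)+\varepsilon\mathbf N .$$
Hence, with $\eta=\varepsilon\log\varepsilon$,
$$\lambda_j(\varepsilon)=\lambda_0+\varepsilon\operatorname{eig}_j(\mathbf W^T\mathbf D^{-1}\mathbf W)+O(\bar C\varepsilon^3).$$

(b) If $n\ge4$, then $F(\varepsilon,\eta)=\mathbf W^T\mathbf D^{-1}\mathbf W+O(\bar C(\varepsilon^2+|\eta|))$, where $\mathbf D=\operatorname{diag}(C_i^{-1}+\varepsilon Q_i)$.

Part (a) determines $f_{0l}$ and $f_{1l}$ in (1.2) for every $l$. In the setting of [NTTT] it reads as follows.

**Corollary 3.** Let $n=3$. Let $\lambda_0$ be a simple eigenvalue of the weighted Neumann Laplacian, with eigenfunction $u$ normalized in $L^2(M,e^\phi)$. Let the window be the geodesic ellipse centred at $x^*$ with semi-axes $\varepsilon$ and $a\varepsilon$, along the principal directions with curvatures $\kappa_1$ and $\kappa_2$. Then, uniformly in $a\in(0,1]$,
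$$\lambda(\varepsilon)-\lambda_0=\frac{\varepsilon\,u^2e^{\phi}}{\dfrac1{C_a}+\varepsilon\Big[\dfrac{H+\partial_\nu\phi}{4\pi}\Big(\dfrac32-\log\big(2(1+a)\varepsilon\big)\Big)+\dfrac{(\kappa_1-\kappa_2)(1-a)}{16\pi(1+a)}+\mathcal R\Big]}+O(\varepsilon^3).$$
Here all functions are evaluated at $x^*$, and
$$C_a^{-1}=\frac1{8\pi}\int_0^{2\pi}(\cos^2\theta+a^2\sin^2\theta)^{-1/2}\,d\theta .$$

Some constants differ from those printed in [NTTT]; see Remark 9.

The last theorem concerns the individual branches of a multiple eigenvalue.

**Theorem 4.** Fix the shapes.

(a) There are semialgebraic functions $a_{jk}:\mathbb R\to\mathbb R$ such that, for every $J$ and some $N_J$,
$$\lambda_j(\varepsilon)=\lambda_0+\varepsilon^p\sum_{k<J}a_{jk}(\log\varepsilon)\,\varepsilon^k+O\big(\varepsilon^{p+J}|\log\varepsilon|^{N_J}\big).$$

(b) In the analytic case the full series converges to $\lambda_j(\varepsilon)$ for all small $\varepsilon$.

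(c) The $a_{jk}$ cannot in general be taken to be polynomials. For the Neumann Laplacian on $\{1\le|x|\le2\}\subset\mathbb R^3$ with two suitable windows, two branches contain a nonzero term of order $\varepsilon^2/\log\varepsilon$.

The main step is Proposition 7. We differentiate the Green operator of a half-ball of radius $r$ with respect to $r$, and integrate from $r\approx\varepsilon$ to $r\approx1$. The integrand is a smooth, or analytic, function of $r$ and $\varepsilon/r$. All logarithms come from this one integral.

## 2. Charges on the windows

All spaces are complex, and all pairings and forms are bilinear. Constants in Sections 2–6 do not depend on the shapes.

Let $\mathcal H$ be the closure of $C_c^\infty(\mathbb B)$ in $H^{-1/2}(\mathbb R^d)$, and let $S$ be the form with kernel $k_0(t-s)$. We use the norm
$$\|\sigma\|^2=S(\sigma,\bar\sigma)=(2\pi)^{-d}\int|\hat\sigma|^2|\xi|^{-1}d\xi .$$
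It is equivalent to the $H^{-1/2}$ norm because $d\ge2$ and the supports are bounded.

Let $\mathcal H_i\subset\mathcal H$ consist of the $H^{-1/2}$ distributions supported in $K_i$, and put $\mathcal K=\bigoplus_i\mathcal H_i\subset\mathcal H^N$. By a classical theorem of Deny (see [La, Ch. VI]), $\mu_i$ minimizes the energy among all $\tau\in\mathcal H_i$ with $\langle\tau,1\rangle=1$. Equivalently,
$$S(\mu_i,\tau)=C_i^{-1}\langle\tau,1\rangle\qquad(\tau\in\mathcal H_i). \tag{2.1}$$
Thus $\|\mu_i\|^2=C_i^{-1}$ and $|\langle\tau,1\rangle|\le C_i^{1/2}\|\tau\|$. Multiplication by a $C^1$ function $f$ is bounded on $\mathcal H_i$. Applying the last inequality to $f\tau$ gives
$$|\langle\tau,f\rangle|\le c\,C_i^{1/2}\|f\|_{C^1(|s|\le3)}\|\tau\|\qquad(\tau\in\mathcal H_i). \tag{2.2}$$
Also $\bar C\le c$, since capacity is monotone.

For $\sigma=(\sigma^i)\in\mathcal H^N$ define $\sigma_\varepsilon\in H^1(M)^*$ by
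$$\langle\sigma_\varepsilon,u\rangle=\sum_i\big\langle\sigma^i,u(e_i(\varepsilon\,\cdot))\big\rangle .$$
Then
$$\text{the annihilator of }\mathcal V_\varepsilon\text{ is }\{\sigma_\varepsilon:\sigma\in\mathcal K\}. \tag{2.3}$$
Indeed, a functional that vanishes on $\mathcal V_\varepsilon$ vanishes on $H^1_0(M)$. It is therefore an element of $H^{-1/2}(\Sigma)$ composed with the trace. This element vanishes on smooth functions supported away from $\Gamma_\varepsilon$, so it is supported in $\Gamma_\varepsilon$. The converse inclusion is immediate.

Choose $\rho>0$ so that $0<|\lambda-\lambda_0|\le2\rho$ contains no eigenvalue of $P$ and no Dirichlet eigenvalue of $-\Delta_g+V$. Let $\mathcal A:H^1(M)\to H^1(M)^*$ be the operator of the form
$$\mathfrak a_\lambda(u,v)=\mathfrak a(u,v)-\lambda\int_Muv,$$
and put $R(\lambda)=\mathcal A^{-1}$. Let $\Pi_0$ be the eigenprojection of $P$ at $\lambda_0$. For $|z|<2\rho$ the reduced resolvent is
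$$R^\perp(z)=R(\lambda_0+z)+\frac{\Pi_0}z=\frac1{2\pi i}\oint_{|z'|=2\rho}\frac{R(\lambda_0+z')}{z'-z}\,dz'. \tag{2.4}$$

## 3. The resolvent at scale $\varepsilon$

We call a Banach-valued function of real parameters *regular* if it is $C^\infty$. In the analytic case we require in addition that it extend holomorphically when the parameter intervals $[0,t)$ and real balls are replaced by the complex discs and balls of the same radii.

In this section $|\lambda-\lambda_0|\le2\rho$. The local forms below are affine in $\lambda$. Hence the local constructions are holomorphic in $\lambda$, with uniform bounds, and we omit $\lambda$ from their notation.

### 3.1 Local Green operators

Fix $i$. Use boundary normal coordinates $x=(x',x_n)$, $x_n\ge0$, in which $(x',0)$ is the point $e_i(x')$. In these coordinates
$$\mathfrak a_\lambda(u,v)=\int\big(\mathbf a(x)\nabla u\cdot\nabla v+\tilde V(x)uv\big)dx+\int_{x_n=0}\tilde\beta(x')uv\,dx',\qquad\mathbf a(0)=I.$$
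In the analytic case the coefficients are holomorphic near $0\in\mathbb C^n$.

Let $D=\{|y|<L,\ y_n\ge0\}$, where $L\ge40$ is chosen below. Let $X$ be the space of $H^1$ functions on $D$ that vanish on $|y|=L$, with norm $\|\nabla U\|_{L^2}$. Define
$$\mathfrak b_r(U,U')=\int_D\big(\mathbf a(ry)\nabla U\cdot\nabla U'+r^2\tilde V(ry)UU'\big)dy+r\int_{y_n=0}\tilde\beta(ry')UU'\,dy' .$$
Then $\mathfrak a_\lambda(U(\cdot/r),U'(\cdot/r))=r^p\,\mathfrak b_r(U,U')$.

To prove analyticity along the boundary we use localized translations. This is the parameter trick of Masuda and Angenent; see [EPS]. Fix a real $\chi\in C_c^\infty(\{|y|<1/4\})$ with $\chi(0)=1$, and put
$$\Phi_s(y)=y+\chi(y/L)(s,0),\qquad|s|<8 .$$
Then $D\Phi_s=I+O(1/L)$. For real $s$ and large $L$, the map $\Phi_s$ is a diffeomorphism of $D$. It is the identity on $|y|\ge L/4$, and $\Phi_s(0)=(s,0)$. Define
$$\mathfrak b_{r,s}(U,U')=\mathfrak b_r(U\circ\Phi_s^{-1},U'\circ\Phi_s^{-1}).$$

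After a change of variables, the coefficients of $\mathfrak b_{r,s}$ are those of $\mathfrak b_r$ evaluated at $\Phi_s(y)$, multiplied by $\det D\Phi_s$ and by entries of $(D\Phi_s)^{-1}$. They are regular in $(r,s)$ with values in $C^k(\bar D)$, for every $k$. The cutoff $\chi$ need not be analytic, because $\Phi_s(y)$ is affine in $s$.

Choose first $L$ large and then $r_0$ small, so that the following hold for $|s|<8$ and $0\le r<2r_0$, and in the analytic case for the corresponding complex parameters:

- $\|\mathfrak b_{r,s}-\mathfrak b_0\|\le\frac12$;
- the principal coefficient matrix of $\mathfrak b_{r,s}$ is within $\frac12$ of $I$.

We also take the $N$ half-balls $2r_0D$ to be disjoint. By a Neumann series, the inverse $\mathcal G_{r,s}:X^*\to X$ of $\mathfrak b_{r,s}$ exists and is regular. Put $\mathcal G_r=\mathcal G_{r,0}$.

Fix a smooth $\zeta$ with $\zeta=0$ on $|y|\le L/4$ and $\zeta=1$ on $|y|\ge L/3$. For $\sigma\in\mathcal H$ and $0<q<2$, define $\sigma_q\in X^*$ by $\langle\sigma_q,U\rangle=\langle\sigma,U(q\,\cdot,0)\rangle$.

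**Lemma 5.**

(a) There is a regular $X$-valued function $\jmath(r,s)$, defined for $0\le r<2r_0$ and $|s|<8$, such that
$$(\mathcal G_r\zeta f)(s,0)=\langle f,\jmath(r,s)\rangle$$
for all $f\in X^*$ and all real $r,s$.

(b) The operator $\mathcal J(r,q):\mathcal H\to X$, $\sigma\mapsto\zeta\,\mathcal G_r\sigma_q$, extends to a regular function of $(r,q)\in[0,2r_0)\times[0,2)$.

*Proof.* (a) Let $U=\mathcal G_{r,s}\zeta f$. In $|y|<L/4$, the function $U$ solves a homogeneous, uniformly strongly elliptic equation with its homogeneous natural boundary condition. Standard local estimates up to the boundary give
$$\|U\|_{H^k(D\cap\{|y|<L'\})}\le c_{k,L'}\|f\|$$
for all $k$ and all $L'<L/4$, locally uniformly in the parameters.

Each parameter derivative of $U$ solves the same local problem, with data built from parameter derivatives of lower order. By induction, each satisfies the same bounds. By Taylor's formula, $f\mapsto U$ is therefore smooth in the parameters as an operator into these $H^k$ spaces. In the analytic case the Cauchy–Riemann equations persist.

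Taking $k>n/2$, we see that $f\mapsto U(0)$ is a regular function with values in $X^{**}=X$. Call it $\jmath(r,s)$.

For real $s$ we have $\zeta\cdot(U'\circ\Phi_s)=\zeta U'$ for all $U'\in X$. Hence $\mathcal G_{r,s}\zeta f=(\mathcal G_r\zeta f)\circ\Phi_s$. Evaluating at $0$ proves (a).

(b) Since $\mathfrak b_r$ is symmetric,
$$\langle f,\zeta\mathcal G_r\sigma_q\rangle=\langle\sigma_q,\mathcal G_r\zeta f\rangle=\big\langle\sigma,\langle f,\jmath(r,q\,\cdot)\rangle\big\rangle .$$
The map $(r,q)\mapsto\jmath(r,q\,\cdot)\in C^1(\{|s|\le3\};X)$ is regular on $[0,2r_0)\times[0,2)$. This proves (b). ∎

### 3.2 An integral over scales

The smooth case of the next lemma is an elementary instance of the singular asymptotics lemma of Brüning and Seeley [BS].

**Lemma 6.** Let $f(r,q)$ be regular on $[0,2r_0)\times[0,2)$. There are regular functions $A,B$ on $[0,r_0)$ such that
$$I(\varepsilon):=\int_\varepsilon^{r_0}\Big(\frac\varepsilon r\Big)^pf\Big(r,\frac\varepsilon r\Big)\frac{dr}r=A(\varepsilon)+\varepsilon^p\log\varepsilon\;B(\varepsilon).$$

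*Proof.* Let $c_{jk}$ be the Taylor coefficient of $r^jq^k$ in $\varphi=q^pf$. Then $c_{jk}=0$ for $k<p$.

In the analytic case $\sum\|c_{jk}\|r_0^j<\infty$. Termwise integration gives
$$I(\varepsilon)=\sum_{j\ne k}c_{jk}\frac{r_0^{j-k}\varepsilon^k-\varepsilon^j}{j-k}+\log\frac{r_0}\varepsilon\sum_{k\ge p}c_{kk}\varepsilon^k .$$
Both series converge absolutely and uniformly for complex $|\varepsilon|\le r_0$. This proves the claim in that case.

In the smooth case, write
$$\varphi(r,q)=\varphi(r,0)+\varphi(0,q)-\varphi(0,0)+rq\,\varphi_1(r,q)$$
with $\varphi_1$ smooth, and iterate. For each $J$ this gives
$$\varphi=\sum_{k<J}(rq)^k\big(c_{kk}+r\,u_k(r)+q\,v_k(q)\big)+(rq)^J\varphi_J,$$
with $u_k,v_k,\varphi_J$ smooth. Hence
$$I(\varepsilon)=\sum_{k<J}\varepsilon^k\Big(c_{kk}\log\frac{r_0}\varepsilon+\int_\varepsilon^{r_0}u_k\,dr+\int_{\varepsilon/r_0}^1v_k\,dq\Big)+\varepsilon^JI_J(\varepsilon),$$
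where $I_J=\int_\varepsilon^{r_0}\varphi_J(r,\varepsilon/r)\,dr/r$.

The derivative $\varepsilon\partial_\varepsilon I_J$ equals $-\varphi_J(\varepsilon,1)$ plus an integral of the same type. So $(\varepsilon\partial_\varepsilon)^lI_J=O(|\log\varepsilon|)$ for all $l$. Thus $\varepsilon^JI_J$ is $C^{J-1}$ up to $\varepsilon=0$.

By Borel's lemma, choose a smooth $B$ with Taylor series $-\sum_{k\ge p}c_{kk}\varepsilon^{k-p}$. Then $I-\varepsilon^p\log\varepsilon\,B$ is $C^{J-1}$ for every $J$. ∎

### 3.3 The structure of the resolvent

**Proposition 7.** There are bounded symmetric forms $A(\varepsilon,z)$ and $B(\varepsilon,z)$ on $\mathcal H^N$, jointly regular in $\varepsilon\in[0,r_0)$ and holomorphic in $|z|<2\rho$, such that
$$\varepsilon^p\langle\sigma_\varepsilon,R^\perp(z)\tau_\varepsilon\rangle=A(\varepsilon,z)(\sigma,\tau)+\varepsilon^p\log\varepsilon\;B(\varepsilon,z)(\sigma,\tau).$$

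*Proof.* By (2.4), it suffices to prove the same decomposition for $R=R(\lambda)$, with values in the continuous functions of $\lambda$ on the circle $|\lambda-\lambda_0|=2\rho$. The left side is symmetric, so at the end we may replace $A$ and $B$ by their symmetric parts.

*Step 1: varying the radius.* Work near one point $x_i$, with $\sigma,\tau\in\mathcal H$. Let $G_r$ be the inverse of $\mathfrak a_\lambda$ on the space $\{U(\cdot/r):U\in X\}$, whose elements we extend by zero to $M$. By scaling,
$$\langle\sigma_\varepsilon,G_r\tau_\varepsilon\rangle=r^{-p}\langle\sigma_{\varepsilon/r},\mathcal G_r\tau_{\varepsilon/r}\rangle\qquad(\varepsilon\le r\le r_0). \tag{3.1}$$

Let $\omega$ be smooth, with $\omega=0$ on $[0,L/2]$ and $\omega=1$ near $L$. For $\theta$ near $1$, the map
$$\Psi_\theta(y)=\big(1+(\theta-1)\omega(|y|)\big)y$$
is a diffeomorphism from $D$ onto $\theta D$. Let $\mathfrak c_{r,\theta}$ be the form on $X$ obtained by writing the integrals that define $\mathfrak b_r$ over $\theta D$ and pulling back by $\Psi_\theta$. Since $\Psi_\theta$ is the identity near the supports of the charges,
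$$\langle\sigma_\varepsilon,G_{\theta r}\tau_\varepsilon\rangle=r^{-p}\langle\sigma_{\varepsilon/r},\mathfrak c_{r,\theta}^{-1}\tau_{\varepsilon/r}\rangle .$$

Put $Y_r=-\partial_\theta\mathfrak c_{r,\theta}|_{\theta=1}$. Its coefficients are linear combinations of those of $\mathfrak b_r$ and their first $y$-derivatives, with smooth factors independent of $r$. So $Y_r$ is a bounded form on $X$, regular in $r\in[0,2r_0)$. Its coefficients vanish on $|y|<L/2$, so $Y_r(U,U')=Y_r(\zeta U,\zeta U')$.

Differentiating at $\theta=1$ gives
$$r\partial_r\langle\sigma_\varepsilon,G_r\tau_\varepsilon\rangle=r^{-p}\,Y_r\big(\mathcal J(r,\varepsilon/r)\sigma,\mathcal J(r,\varepsilon/r)\tau\big).$$
Integrate from $\varepsilon$ to $r_0$, and use (3.1) at $r=\varepsilon$:
$$\varepsilon^p\langle\sigma_\varepsilon,G_{r_0}\tau_\varepsilon\rangle=\langle\sigma_1,\mathcal G_\varepsilon\tau_1\rangle+\int_\varepsilon^{r_0}\Big(\frac\varepsilon r\Big)^pY_r\big(\mathcal J(r,\tfrac\varepsilon r)\sigma,\mathcal J(r,\tfrac\varepsilon r)\tau\big)\frac{dr}r .$$
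The first term is regular in $\varepsilon$. By Lemmas 5(b) and 6, the second term has the required form.

*Step 2: comparison with the global resolvent.* Let $G:H^1(M)^*\to H^1(M)$ be the sum of the $N$ operators $G_{r_0}$. Let $\psi$ be a smooth function supported in the union of the half-balls $r_0D$ and equal to $1$ on the half-balls $\frac12r_0D$. Then
$$G\mathcal A\psi=\psi,\qquad\psi\mathcal AG=\psi .$$
Put $Z=\mathcal A\psi-\psi\mathcal A$, so that $\langle Zu,v\rangle=\int_M\langle\nabla\psi,u\nabla v-v\nabla u\rangle$. The two identities give
$$\psi R=G\psi+GZR,\qquad R\psi=\psi G-RZG .$$
Therefore $\psi R\psi=G\psi^2+GZ(\psi-RZ)G$.

For $\sigma,\tau\in\mathcal H^N$ we have $\psi\sigma_\varepsilon=\sigma_\varepsilon$ and $\psi\tau_\varepsilon=\tau_\varepsilon$. Hence
$$\langle\sigma_\varepsilon,R\tau_\varepsilon\rangle=\langle\sigma_\varepsilon,G\tau_\varepsilon\rangle+\big\langle Z(\psi-RZ)G\tau_\varepsilon,\,G\sigma_\varepsilon\big\rangle .$$
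The last term involves $G\sigma_\varepsilon$ and $G\tau_\varepsilon$ only on $\operatorname{supp}\nabla\psi$, near which $\zeta(\cdot/r_0)=1$. It is therefore a bounded form on $X^N$, independent of $\varepsilon$, applied to $(\mathcal J(r_0,\varepsilon/r_0)\sigma^i)_i$ and $(\mathcal J(r_0,\varepsilon/r_0)\tau^i)_i$. By Lemma 5(b) it is regular in $\varepsilon$. ∎

At $\lambda=\lambda_0$ we have $\mathcal Aw_a=0$, so $\psi w_a=GZw_a$. Lemma 5(a) then shows:
$$\text{in the analytic case, } w_a\circ e_i\text{ is analytic near }0. \tag{3.2}$$

## 4. The first Taylor coefficients

Let $\mathcal N_z$ be the kernel of $R^\perp(z)$ on $\Sigma\times\Sigma$, so that $\mathcal N_0=\mathcal N$. As in [NTTT], we read its singularity from the Dirichlet-to-Neumann map $\Lambda_\lambda$ of $-\Delta_g+V-\lambda$. We use two standard facts.

1. The map $\Lambda_\lambda$ is a classical pseudodifferential operator, holomorphic in $\lambda$ off the Dirichlet spectrum. The difference $\Lambda_\lambda-\sqrt{-\Delta_\Sigma}$ has order $0$, with principal symbol
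$$\tfrac12\big(\mathrm{II}(\xi,\xi)|\xi|^{-2}-\operatorname{tr}\mathrm{II}\big).$$
See [T, Ch. 12, App. C] and the factorization in [LU], in which a potential enters only at order $-1$.

2. A classical operator of order $-1$ on a $d$-manifold has a locally integrable kernel that is smooth off the diagonal. In coordinates, with $v=x-y$, the kernel has an expansion
$$\sum_{j\ge0}\big(q_j(x,v)+\pi_j(x,v)\log|v|\big)$$
with arbitrarily smooth remainders. Here $q_j$ is smooth for $v\neq0$ and homogeneous of degree $1-d+j$. The function $\pi_j$ is a homogeneous polynomial in $v$ of that degree, and is zero if the degree is negative. Modulo polynomials, the $j$-th term is the inverse Fourier transform of the symbol of degree $-1-j$. See [T, Ch. 7, §2].

For $|\lambda-\lambda_0|=2\rho$, the boundary restriction of $R(\lambda)$ is $(\Lambda_\lambda+\beta)^{-1}$. At the centre of normal coordinates on $\Sigma$, the first derivatives of the metric vanish. So the symbol there is
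$$|\xi|^{-1}+|\xi|^{-2}\Big(\tfrac12\operatorname{tr}\mathrm{II}-\beta-\frac{\mathrm{II}(\xi,\xi)}{2|\xi|^2}\Big)+O(|\xi|^{-3}).$$

For $d=2$ the required inverse Fourier transforms are, modulo constants,
$$|\xi|^{-2}\mapsto-\frac{\log|v|}{2\pi},\qquad\frac{\mathrm{II}^\circ(\xi,\xi)}{|\xi|^4}\mapsto-\frac{\mathrm{II}^\circ(v,v)}{4\pi|v|^2}.$$
For $d\ge3$ they are
$$|\xi|^{-2}\mapsto E(v)=\frac{|v|^{2-d}}{(d-2)|S^{d-1}|},\qquad\frac{\xi_a\xi_b}{|\xi|^4}\mapsto\frac{E(v)}2\Big(\delta_{ab}-(d-2)\frac{v_av_b}{|v|^2}\Big).$$

The resulting kernel expansions are uniform on the circle, so we may integrate them in (2.4). For $n=3$ we obtain, uniformly in $x\in\Sigma$,
$$\mathcal N_z(x,\exp_xv)=k_0(v)+k_1^x(v)+\mathcal R_z(x)+\langle\gamma_z(x),v\rangle\log|v|+O(|v|), \tag{4.1}$$
where $\mathcal R_z$ is a smooth function and $\gamma_z$ is a smooth vector field. For $n\ge4$ we obtain
$$\mathcal N_z(x,\exp_xv)=k_0(v)+k_1^x(v)+O\big(|v|^{4-n}\big|\log|v|\big|\big). \tag{4.2}$$

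Now treat $\eta$ as an independent variable, and put
$$T(\varepsilon,\eta,z)=A(\varepsilon,z)+\eta B(\varepsilon,z).$$

**Lemma 8.** The following hold in the norm of forms on $\mathcal H^N$, uniformly for $|z|\le\rho$ and $|\eta|\le1$.

(a) If $n=3$, then up to $O(\varepsilon^2)$ the $(i,i)$ block of $T$ has kernel
$$k_0(t-s)-\eta h(x_i)+\varepsilon\big(k_1^{x_i}(t-s)+\mathcal R_z(x_i)\big)+\varepsilon\eta\big(\gamma_z(x_i)\cdot(t-s)-\nabla h(x_i)\cdot s\big).$$
For $i\ne k$, up to $O(\varepsilon^2)$ the $(i,k)$ block has the constant kernel $\varepsilon\,\mathcal N_z(x_i,x_k)$.

(b) If $n\ge4$, then up to $O(\varepsilon^2+|\eta|)$ the form $T$ is block diagonal, with kernels $k_0(t-s)+\varepsilon k_1^{x_i}(t-s)$.

*Proof.* By Proposition 7, it suffices to identify $A$ and $\partial_\varepsilon A$ at $\varepsilon=0$, and for $n=3$ also $B$ and $\partial_\varepsilon B$. These are bounded forms, so it suffices to identify them on $C_c^\infty(\mathbb B)^N$.

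On the curve $\eta=\varepsilon^p\log\varepsilon$, the $(i,k)$ block of $T$ has kernel $\varepsilon^p\mathcal N_z(e_i(\varepsilon s),e_k(\varepsilon t))$. For $i\neq k$ this is smooth, and Taylor's formula applies.

For $i=k$, write $x=e_i(\varepsilon s)$ and $e_i(\varepsilon t)=\exp_xv$. In the radially parallel orthonormal frame,
$$v=\varepsilon(t-s)+O(\varepsilon^3|t-s|).$$
Substitute this in (4.1). We get the kernel in (a), with $\eta=\varepsilon\log\varepsilon$ and an integrable error $O(\varepsilon^2|t-s|^{-1})$. The functions
$$1,\qquad\varepsilon\log\varepsilon,\qquad\varepsilon,\qquad\varepsilon^2\log\varepsilon$$
are linearly independent modulo $O(\varepsilon^2)$. This identifies all four forms.

For $n\ge4$, (4.2) gives the kernel in (b) with error $O(\varepsilon^2|\log\varepsilon|\,|t-s|^{2-n})$. This identifies $A$ and $\partial_\varepsilon A$ at $0$. ∎

The values of these forms at $(\mu_i,\mu_k)$ are the corresponding double integrals. To see this, mollify the measures and use dominated convergence. The domination holds because $|k_1^x|\le c\,k_0$ on bounded sets, and mollifications of $k_0$ are bounded by $c\,k_0$. In particular,
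$$|Q_i|\le c/C_i. \tag{4.3}$$

## 5. Proof of Theorem 1

**Counting eigenvalues.** By the min–max principle, the $k$-th eigenvalue of $P_\varepsilon$ is at least the $k$-th eigenvalue of $P$. For an upper bound, multiply the first $k$ eigenfunctions of $P$ by a cutoff with gradient $O(1/\varepsilon)$ that vanishes within distance $3\varepsilon$ of the $x_i$ and equals $1$ beyond distance $4\varepsilon$. This changes them by $O(\varepsilon^{p/2})$ in $H^1$.

Hence each eigenvalue converges, uniformly in the shapes. For small $\varepsilon$, the operator $P_\varepsilon$ has exactly $m$ eigenvalues in $|\lambda-\lambda_0|<\rho$ and none on the boundary circle.

**Definition of $F$.** Restrict $T$ to $\mathcal K$, and regard it as an operator $\mathcal K\to\mathcal K^*$. By Lemma 8, $T(0,0,z)=\bigoplus S$, which is an isometric isomorphism. The forms $A$ and $B$ do not depend on the shapes. So there is $\delta\in(0,1]$, independent of the shapes, such that
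$$\|T^{-1}\|\le2\qquad\text{for }|\varepsilon|,|\eta|\le2\delta,\ |z|\le\rho .$$
Here $\varepsilon$ and $\eta$ are complex in the analytic case. In the smooth case they are real and $\varepsilon\geq 0$.

For $\mathbf c\in\mathbb C^m$ put $w_{\mathbf c}=\sum_a\mathbf c_aw_a$. Define $W(\varepsilon):\mathbb C^m\to\mathcal K^*$ by
$$\langle W(\varepsilon)\mathbf c,\sigma\rangle=\sum_i\big\langle\sigma^i,w_{\mathbf c}(e_i(\varepsilon\,\cdot))\big\rangle .$$
By (2.2) and (3.2), $W$ is regular, and it is $O(\bar C^{1/2})$ together with all its derivatives. Hence the symmetric $m\times m$ matrix
$$\mathfrak m(\varepsilon,\eta,z)=W^TT^{-1}W$$
is regular in $(\varepsilon,\eta)$ and holomorphic in $z$. It is $O(\bar C)$ together with all its derivatives.

After decreasing $\delta$, we can define
$$E_0=\frac1{2\pi i}\oint_{|z|=\rho}(z-\varepsilon^p\mathfrak m)^{-1}dz,\qquad E_1=\frac1{2\pi i}\oint_{|z|=\rho}\mathfrak m\,(z-\varepsilon^p\mathfrak m)^{-1}dz,$$
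$$F=E_0^{-1/2}E_1E_0^{-1/2}. \tag{5.1}$$
Here $E_0=I+O(\varepsilon^p)$, and $E_0^{-1/2}$ is given by the binomial series. The matrix $F$ is symmetric, and it has the regularity and the bounds claimed in the theorem.

**Identification of the eigenvalues.** Let $\varepsilon>0$ be small, $\eta=\varepsilon^p\log\varepsilon$, $|z|=\rho$ and $\lambda=\lambda_0+z$. Put $u=(P_\varepsilon-\lambda)^{-1}w_{\mathbf c}$.

By (2.3), $\mathcal Au=w_{\mathbf c}+\sigma_\varepsilon$ for some $\sigma\in\mathcal K$. Therefore
$$u=w_{\mathbf y}+R^\perp(z)\sigma_\varepsilon,\qquad\mathbf y=-z^{-1}(\mathbf c+W^T\sigma),$$
and $\Pi_0u=w_{\mathbf y}$.

Since $u\in\mathcal V_\varepsilon$, we have $\langle\tau_\varepsilon,u\rangle=0$ for all $\tau\in\mathcal K$. By Proposition 7 this reads
$$W\mathbf y+\varepsilon^{-p}T\sigma=0 .$$
So $W^T\sigma=-\varepsilon^p\mathfrak m\mathbf y$, and hence $(\varepsilon^p\mathfrak m-z)\mathbf y=\mathbf c$. We have shown that
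$$\Big(\int_Mw_a\,(\lambda-P_\varepsilon)^{-1}w_b\Big)_{a,b}=(z-\varepsilon^p\mathfrak m)^{-1}.$$

Let $\Pi$ be the spectral projection of $P_\varepsilon$ for the disc $|\lambda-\lambda_0|<\rho$. Integrate the last identity against $dz$ and against $z\,dz$, using
$$z(z-\varepsilon^p\mathfrak m)^{-1}=I+\varepsilon^p\mathfrak m(z-\varepsilon^p\mathfrak m)^{-1}.$$
This shows that $E_0$ is the Gram matrix of the vectors $\Pi w_a$, and that $\varepsilon^pE_1$ is the matrix of the form of $P_\varepsilon-\lambda_0$ on these vectors.

Since $E_0$ is invertible and $\Pi$ has rank $m$, the $\Pi w_a$ form a basis of the range of $\Pi$. Thus $\varepsilon^pF$ is the matrix of $P_\varepsilon-\lambda_0$ in a real orthonormal basis of that range. This proves the formula for $\lambda_j(\varepsilon)$.

Finally, replace $F$ by $\frac12\big(F(\varepsilon,\eta)+\overline{F(\bar\varepsilon,\bar\eta)}\big)$. This makes $F$ real at all real arguments and does not change it on the curve $\eta=\varepsilon^p\log\varepsilon$. The series (1.2) is the Taylor series of $F$ at $(0,0)$. ∎

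## 6. The explicit formulas

### Proof of Theorem 2

The matrix $\mathbf W^T\mathbf D^{-1}\mathbf W$ is real, so it suffices to prove the estimates for $F$ as defined in (5.1). Expanding the integrands there gives
$$E_0=I+\varepsilon^p\partial_z\mathfrak m+O(\varepsilon^{2p}),\qquad E_1=\mathfrak m+\varepsilon^p\partial_z(\mathfrak m^2)+O(\bar C\varepsilon^{2p}),$$
where the right sides are evaluated at $z=0$.

If $n\ge4$, then $p\ge2$. If $n=3$, Lemma 8 shows that $T(0,\eta,z)$ does not depend on $z$, so $\partial_z\mathfrak m=O(\bar C\varepsilon)$. In both cases
$$F(\varepsilon,\eta)=\mathfrak m(\varepsilon,\eta,0)+O(\bar C\varepsilon^2). \tag{6.1}$$

From now on $z=0$. Let $\mathbf c$ be a real unit vector. Since $T$ is symmetric, for any $\sigma\in\mathcal K$ we have
$$\mathbf c^T\mathfrak m\,\mathbf c=2\langle W\mathbf c,\sigma\rangle-T(\sigma,\sigma)+\langle\mathbf r,T^{-1}\mathbf r\rangle,\qquad\mathbf r=W\mathbf c-T\sigma. \tag{6.2}$$

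Put $\mathbf C=\operatorname{diag}(C_i)$. By (4.3), $\mathbf D\mathbf C=I+O(\varepsilon+|\eta|)$. So $\mathbf D$ is invertible once $\delta$ is small. Choose
$$\alpha=\mathbf D^{-1}\mathbf W\mathbf c,\qquad\sigma=(\alpha_i\mu_i)_i .$$
Since $\alpha=\mathbf C(\mathbf D\mathbf C)^{-1}\mathbf W\mathbf c$, we have $|\alpha_i|\le cC_i$. Hence $\|\sigma\|^2=\sum_i\alpha_i^2/C_i\le c\bar C$.

Because $b_i$ is the barycentre of $\mu_i$, Taylor's formula gives
$$\langle W\mathbf c,\sigma\rangle=\alpha^T\mathbf W\mathbf c+O(\bar C\varepsilon^2).$$

Let $n=3$. In Lemma 8(a), the term containing $\gamma_0(x_i)\cdot(t-s)$ integrates to zero against $\mu_i\otimes\mu_i$. Also $h(x_i)+\varepsilon\nabla h(x_i)\cdot b_i=h(y_i)+O(\varepsilon^2)$. Therefore
$$T(\sigma,\sigma)=\alpha^T\mathbf D\alpha+O(\bar C\varepsilon^2).$$

For $\tau\in\mathcal H_i$, formulas (2.1), (2.2) and Lemma 8 give
$$\langle\mathbf r,\tau\rangle=\big[w_{\mathbf c}(x_i)-\alpha_i\big(C_i^{-1}-\eta h(x_i)\big)\big]\langle\tau,1\rangle+O(\varepsilon\bar C^{1/2}\|\tau\|).$$
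By the $i$-th row of $\mathbf D\alpha=\mathbf W\mathbf c$ and by (4.3), the bracket is $O(\varepsilon)$. So $\|\mathbf r\|\le c\varepsilon\bar C^{1/2}$.

Now (6.2) gives
$$\mathbf c^T\mathfrak m\,\mathbf c=\mathbf c^T\mathbf W^T\mathbf D^{-1}\mathbf W\mathbf c+O(\bar C\varepsilon^2).$$
Polarization and (6.1) prove the estimate for $F$. The estimate for $\lambda_j(\varepsilon)$ follows from Weyl's inequality.

For $n\ge4$, use Lemma 8(b) in the same computation. It gives
$$T(\sigma,\sigma)=\alpha^T\mathbf D\alpha+O\big(\bar C(\varepsilon^2+|\eta|)\big),\qquad\|\mathbf r\|\le c(\varepsilon+|\eta|)\bar C^{1/2}.$$
This proves (b). ∎

### Proof of Corollary 3

By (1.1), $w=e^{\phi/2}u$ and $h=(H+\partial_\nu\phi)/4\pi$.

The equilibrium measure of the unit disc is $\mu_*=(2\pi)^{-1}(1-|s|^2)^{-1/2}ds$. It is the projection of the uniform probability measure on $S^2$. The equilibrium measure of the ellipse is the image of $\mu_*$ under $\operatorname{diag}(1,a)$, and its capacity is $C_a$. These facts are classical; see [NTTT, §3.3]. In particular $b_1=0$.

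Let $X_1,X_2$ be independent uniform points on $S^2$. The length $|X_1-X_2|$ has density $t/2$ on $[0,2]$. The direction of $X_1-X_2$ is uniform and independent of the length. So the planar projection $\varrho(\cos\theta,\sin\theta)$ of $X_1-X_2$ has uniform angle $\theta$, and
$$\mathbb E\log\varrho=\int_0^2\frac t2\log t\,dt+\frac14\int_{-1}^1\log(1-t^2)\,dt=2\log2-\frac32 .$$
The angular averages are
$$\mathbb E\,\tfrac12\log(\cos^2\theta+a^2\sin^2\theta)=\log\frac{1+a}2,\qquad\mathbb E\,\frac{\cos^2\theta-a^2\sin^2\theta}{\cos^2\theta+a^2\sin^2\theta}=\frac{1-a}{1+a}.$$
Since $\mathrm{II}^\circ(v,v)=\frac12(\kappa_1-\kappa_2)(v_1^2-v_2^2)$, we get
$$Q_1=h\Big(\frac32-\log\big(2(1+a)\big)\Big)+\frac{(\kappa_1-\kappa_2)(1-a)}{16\pi(1+a)} .$$
Now apply Theorem 2(a). ∎

**Remark 9.** Expanding Corollary 3 to order $\varepsilon^2$ recovers the formulas in the arXiv version of [NTTT], with three differences.

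- The factor $4\pi$ in the coefficient $B$ of their Theorem 1.2 becomes $4/\pi$. This agrees with their Theorem 1.3 at $a=1$.
- The constants $C_2$ and $C_3$ of their Theorem 1.3 change sign. This agrees with the computation at the end of their proof.
- With $\nu$ the outward normal, $H-\partial_\nu\phi$ becomes $H+\partial_\nu\phi$.

The last sign can be checked directly. On $\{x_3>0\}$ with $\phi=cx_3$, the weighted Dirichlet-to-Neumann symbol is
$$\tfrac c2+\sqrt{\tfrac{c^2}4+|\xi|^2}=|\xi|-\tfrac12\partial_\nu\phi+O(|\xi|^{-1}).$$
On the unweighted unit ball it is $|\xi|-\frac12H+O(|\xi|^{-1})$. So $H$ and $\partial_\nu\phi$ enter with the same sign.

## 7. Proof of Theorem 4

We use Rellich's theorem: the eigenvalues of an analytic one-parameter family of real symmetric matrices can be labelled analytically near any real point [K, Ch. II, §6]. We also use two facts on semialgebraic functions [BCR, Ch. 2]. Limits and finite-valued suprema of semialgebraic families are semialgebraic, by the Tarski–Seidenberg theorem. A semialgebraic function of one variable grows at most polynomially at infinity.

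**(a)** For $\ell\in\mathbb R$, the Taylor series of $\varepsilon\mapsto F(\varepsilon,\varepsilon^p\ell)$ at $0$ is $\sum_kF_k(\ell)\varepsilon^k$, where each $F_k$ is a polynomial in $\ell$. Put $F^J(\varepsilon,\ell)=\sum_{k<J}F_k(\ell)\varepsilon^k$. Taylor's formula in two variables gives
$$F(\varepsilon,\varepsilon^p\log\varepsilon)=F^J(\varepsilon,\log\varepsilon)+O(\varepsilon^J|\log\varepsilon|^J). \tag{7.1}$$

Fix $\ell$. By Rellich's theorem, $\operatorname{eig}_jF^J(\varepsilon,\ell)$ is given by a convergent power series in $\varepsilon$ on a right neighbourhood of $0$. For $k<J$, let $a_{jk}(\ell)$ be its $k$-th coefficient. By Weyl's inequality, these are also the right Taylor coefficients of $\operatorname{eig}_jF(\varepsilon,\varepsilon^p\ell)$. In particular they do not depend on $J$.

The function $\operatorname{eig}_jF^J$ is semialgebraic in $(\varepsilon,\ell)$. The $a_{jk}$ are obtained from it by successive limits, so they are semialgebraic. Hence
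$$\Theta(\ell)=\sup_{0<\varepsilon\le1}\varepsilon^{-J}\Big|\operatorname{eig}_jF^J(\varepsilon,\ell)-\sum_{k<J}a_{jk}(\ell)\varepsilon^k\Big|$$
is finite for each $\ell$ and is semialgebraic. So $\Theta(\ell)=O(|\ell|^{N_J})$ as $\ell\to-\infty$, for some $N_J\ge J$. Take $\ell=\log\varepsilon$, and use (7.1) and Weyl's inequality. This proves (a).

**(b)** Let $t_1,\dots,t_m$ be the eigenvalues of $F(\varepsilon,\eta)$ at a point of the complex bidisc. For $1\le k\le m$, the Cauchy–Binet formula gives
$$\Delta_k:=\det\big(\operatorname{tr}F^{a+b}\big)_{0\le a,b<k}=\sum_{|I|=k}\ \prod_{a<b\text{ in }I}(t_a-t_b)^2 ,$$
where $F^{a+b}$ is a matrix power. Each $\Delta_k$ is holomorphic. It vanishes where $F$ has fewer than $k$ distinct eigenvalues. It is nonzero where $F$ has exactly $k$, since all nonzero summands are then equal.

Let $m'$ be the largest $k$ with $\Delta_k\not\equiv0$. Then $F$ has at most $m'$ distinct eigenvalues everywhere, and exactly $m'$ where $\Delta_{m'}\ne0$.

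Write
$$\Delta_{m'}(\varepsilon,\varepsilon^p\ell)=\sum_kD_k(\ell)\varepsilon^k .$$
The $D_k$ are polynomials. They are not all zero, because the monomials $\varepsilon^a(\varepsilon^p\ell)^b$ are distinct. For $|\ell|\ge1$, Cauchy's estimate on the disc $|\varepsilon|\le\delta/|\ell|$ gives
$$|D_k(\ell)|\le c\,(|\ell|/\delta)^k .$$
Let $D_{k_*}$ be the first nonzero polynomial. For large $|\ell|$ we have $|D_{k_*}(\ell)|\ge c'>0$. Comparing this term with the tail shows that $\Delta_{m'}(\varepsilon,\varepsilon^p\ell)\ne0$ in the punctured disc
$$0<|\varepsilon|<r(\ell):=c''|\ell|^{-k_*-1},$$
for some $c''>0$.

Fix such a real $\ell$. On this punctured disc, $F(\varepsilon,\varepsilon^p\ell)$ has a constant number of distinct eigenvalues. So these eigenvalues are locally holomorphic, with constant multiplicities. By Rellich's theorem they are single-valued and holomorphic near $\varepsilon=0$. Hence they have no monodromy, and they are holomorphic on the whole disc $|\varepsilon|<r(\ell)$.

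On the interval $(0,r(\ell))$ they are real and do not cross. Therefore
$$\operatorname{eig}_jF(\varepsilon,\varepsilon^p\ell)=\sum_{k\ge0}a_{jk}(\ell)\varepsilon^k\qquad(0\le\varepsilon<r(\ell)).$$
For small $\varepsilon$ we have $\varepsilon<r(\log\varepsilon)$. Taking $\ell=\log\varepsilon$ proves (b).

**(c)** Let $M=\{1\le|x|\le2\}\subset\mathbb R^3$ and $V=\beta=0$. Let $\lambda_0$ be the first positive Neumann eigenvalue.

We first identify its eigenspace by separation of variables. The lowest eigenvalue with spherical harmonics of degree $l$ increases strictly with $l$. The derivative of a nonconstant radial eigenfunction solves the radial equation for $l=1$ with Dirichlet conditions. Its eigenvalue therefore exceeds the lowest Neumann eigenvalue for $l=1$. So $m=3$, and
$$(w_1,w_2,w_3)(x)=f(|x|)\,\frac{x}{|x|},\qquad f>0\text{ on }[1,2].$$

Place the windows at $x_1=(1,0,0)$ and $x_2=(0,2,0)$. On the inner and outer spheres, $h$ takes the constant values
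$$h_1=-\frac1{4\pi}<0,\qquad h_2=\frac1{8\pi}>0 .$$
Let $K_1,K_2$ be discs of radii less than $1$, chosen so that
$$C_1f(1)^2=C_2f(2)^2=:\kappa .$$
Centre $K_2$ at $0$. Centre $K_1$ at the tangent vector $(0,b,0)$, where $|b|\le1$. Then $y_1=(\cos\varepsilon b,\sin\varepsilon b,0)$ and $y_2=x_2$.

With $\ell=\log\varepsilon$ and $\eta=\varepsilon\ell$, we have
$$\mathbf C^{1/2}\mathbf W\mathbf W^T\mathbf C^{1/2}=\kappa\begin{pmatrix}1&\sin\varepsilon b\\\sin\varepsilon b&1\end{pmatrix},$$
$$\mathbf C^{1/2}\mathbf D\,\mathbf C^{1/2}=I+\varepsilon\Big(\operatorname{diag}\big(C_i(Q_i-h_i\ell)\big)+\mathbf C^{1/2}\mathbf N\mathbf C^{1/2}\Big).$$
The two nonzero eigenvalues of $\mathbf W^T\mathbf D^{-1}\mathbf W$ are those of $\mathbf D^{-1}\mathbf W\mathbf W^T$. They equal $\kappa(1+\varepsilon t_\pm)+O(\varepsilon^2\ell^2)$, where $t_\pm$ are the eigenvalues of
$$\begin{pmatrix}C_1(h_1\ell-Q_1-\mathbf N_{11})&\alpha_4\\\alpha_4&C_2(h_2\ell-Q_2-\mathbf N_{22})\end{pmatrix},\qquad\alpha_4=b-\sqrt{C_1C_2}\,\mathbf N_{12}.$$

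The number $\mathbf N_{12}$ does not depend on $b$, so we can choose $b$ with $\alpha_4\ne0$. By Theorem 2(a), the two upper branches are
$$\lambda_0+\kappa\varepsilon+\kappa\varepsilon^2\Big(\alpha_0+\alpha_1\ell\pm\sqrt{(\alpha_2+\alpha_3\ell)^2+\alpha_4^2}\Big)+O(\varepsilon^3\ell^2).$$
Here the $\alpha_k$ are real constants, and $\alpha_3=\frac12(C_1h_1-C_2h_2)<0$. As $\ell\to-\infty$, the square root equals
$$\alpha_3\ell+\alpha_2+\frac{\alpha_4^2}{2\alpha_3\ell}+O(\ell^{-2}).$$
So both branches contain a nonzero multiple of $\varepsilon^2/\log\varepsilon$. No expansion whose coefficients are polynomials in $\log\varepsilon$ can represent them. ∎
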